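# Optimal Joint Intervention in Networks at Every Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner can change, at quadratic cost, both the standalone marginal utilities and the link weights in a linear-quadratic network game. Kor, Liu, Zenou and Zhou derived necessary conditions for this non-convex problem and found the optimal network for large budgets. We determine when the problem can be solved at an arbitrary budget. Under strategic complements, with nonnegative standalone utilities and no binding cap on links, the non-convexity is harmless. The first-order conditions have exactly one nonnegative solution, which is the global optimum and can be computed in polynomial time. With caps, and for either sign of the interaction, we give an efficient polynomial-time approximation scheme whenever spillovers are bounded away from their critical level. Under strategic substitutes, unless P = NP, no such scheme is fully polynomial, and without that bound welfare cannot be approximated within an exponential factor. Finally, under complements with zero initial utilities, the Herfindahl index of payoffs falls with the budget as long as no cap binds.

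**Classification JEL:** C61, C72, D85.

## 1 Introduction

A transport authority can subsidize riders, and it can build the connections through which one rider's usage benefits another. The two instruments reinforce each other. Stronger links raise the return to subsidies, and subsidies raise the return to links. The authority therefore faces increasing returns, and a policy that no small reform can improve may still be far from the best one.

Kor, Liu, Zenou and Zhou (2022), henceforth KLZZ, formalize this *joint intervention* problem by adding link design to the targeting model of Galeotti, Golub and Goyal (2020). They obtain necessary conditions for optimality and show that a large enough budget leads to the complete network or to a balanced complete bipartite network. At intermediate budgets they rely on simulations, which reveal multiple local optima and jumps in the optimal policy. They prove NP-hardness under strategic substitutes and ask for approximation algorithms. It has remained open how a planner who cannot afford to rebuild the whole network should find her best policy.

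This paper addresses that question. Theorem 1 shows that a solution of the first-order conditions is a global optimum if it satisfies one eigenvalue inequality.

Theorem 2 is the main result. Under strategic complements and nonnegative standalone utilities, the inequality holds automatically unless the cap on links binds strongly. Without a cap, this solves the problem for every connected initial network and every budget at which welfare is bounded. The optimum is unique, is built from two Katz–Bonacich centralities of the *initial* network, and can be computed in polynomial time.

Theorems 3 and 4 answer the question about approximation. Under the standing assumption of KLZZ, and with a fixed stability margin, the planner can secure a fraction $1-\varepsilon$ of optimal welfare in polynomial time. This holds for every budget, all initial conditions and both signs of the interaction. Under substitutes, neither hypothesis can be dropped, and the running time cannot be made polynomial in $1/\varepsilon$, unless P = NP.

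Theorem 5 concerns inequality. KLZZ show by an example with complements and zero initial utilities that joint intervention can make payoffs less equal. We show that, in that setting and as measured by the Herfindahl index, this can happen only when the cap binds. Proposition 1 describes attainable payoff distributions for general nonnegative initial utilities.

### 1.1 Related Literature

**Fixed networks.** The game is that of Ballester, Calvó-Armengol and Zenou (2006). Galeotti, Golub and Goyal (2020) solve the targeting problem on a given network. Belhaj, Bervoets and Deroïan (2016) and Li (2023) show that optimal networks under complements have a nested structure. Sun, Zhao and Zhou (2023) relate changes in links to changes in characteristics. Kempe, Yu and Vorobeychik (2020) study the complexity of editing a network to induce given equilibria of a binary public goods game. KLZZ is the closest work. The model, the first-order conditions and the connection with maximum cuts are theirs.

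**Endogenous networks.** In Sadler and Golub (2021) and Dasaratha and Shah (2026), agents choose their own links. Here the planner chooses them.

**Methods.** Theorem 1 extends the optimality test for trust-region problems (Moré and Sorensen, 1983) to a problem in which the matrix is also chosen. Guglielmi and Protasov (2018) use Perron–Frobenius theory to find the nearest unstable nonnegative matrix, a problem with no second instrument and no constraint on the diagonal. Certifying global optimality by positivity, and obtaining convexity by squaring the variables, are known from Gross–Pitaevskii ground states; see Hauck, Liang and Peterseim (2026) for a discrete version. Our main new step is Lemma 1, which handles the interaction of the two instruments. Theorem 3 uses the ideas of low-rank approximation and linear programming developed for dense problems by Arora, Karger and Karpinski (1999) and Frieze and Kannan (1999).

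Section 2 presents the model, Section 3 analyzes the planner's problem, Section 4 studies distribution, and Section 5 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 Setup

There are $n\ge2$ players. The set of networks $\mathcal G$ consists of the symmetric matrices with zero diagonal and entries in $[0,\bar w]$. We allow $\bar w=\infty$, in which case there is *no cap*. Player $i$ chooses $x_i\in\mathbb R$ and earns
$$\pi_i=a_ix_i-\tfrac12x_i^2+\phi\sum_jg_{ij}x_ix_j .$$
If the largest eigenvalue $\lambda_1(\phi g)$ is below one, the equilibrium is $x=(I-\phi g)^{-1}a$ and $\pi_i=x_i^2/2$. Welfare is $V(a,g)=\|x\|^2$.

The planner starts from $(\hat a,\hat g)$, where $\hat g\in\mathcal G$ and $\lambda_1(\phi\hat g)<1$. She pays $\kappa\|g-\hat g\|^2+\|a-\hat a\|^2$ out of a budget $C>0$, with $\kappa\in(0,\infty)$ and $\phi\neq0$. Multiplying link weights by $|\phi|$, standalone utilities by $|\phi|/\sqrt\kappa$ and the budget by $\phi^2/\kappa$ is a change of units. We therefore take $\kappa=1$, with $\phi=1$ for complements and $\phi=-1$ for substitutes. The problem is
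$$V^*(C)=\max\left\{V(a,g):\ a\in\mathbb R^n,\ g\in\mathcal G,\ \|g-\hat g\|^2+\|a-\hat a\|^2\le C\right\}.\tag{1}$$

A network $g\in\mathcal G$ is *affordable* if $\|g-\hat g\|^2\le C$. The problem has *margin* $\eta\in(0,1]$ if $\lambda_1(\phi g)\le1-\eta$ for every affordable $g$. We consider problems that have some positive margin, and our algorithms take $\eta$ as an input. KLZZ guarantee a positive margin through the following condition, which we impose only where stated.

**Assumption 1.** $\bar w(n-1)<1$ if $\phi=1$, and $\bar w\sqrt{\lfloor n^2/4\rfloor}<1$ if $\phi=-1$.

The slack in this inequality is a margin, and the assumption implies $n\bar w\le3$. With complements and no cap, a positive margin exists exactly when
$$C<\bar C:=\min\{\|g-\hat g\|^2:\ g\in\mathcal G,\ \lambda_1(g)\ge1\}.$$

### 2.2 Notations

We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\langle\cdot,\cdot\rangle$ for the associated inner product, and $\|\cdot\|_{\rm op}$ for the operator norm. Inequalities between vectors or matrices are entrywise. The vector and matrix of ones are $\mathbf 1$ and $J$. The map $\operatorname{off}$ sets the diagonal of a matrix to zero. The projection $\Pi$ of a symmetric matrix onto $\mathcal G$ sets the diagonal to zero and truncates the other entries to $[0,\bar w]$.

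## 3 Analysis

### 3.1 A test for global optimality

For an intervention $(a,g)$ with equilibrium $x$, put
$$y=a-\hat a,\qquad S=\tfrac12(xy^T+yx^T).$$
Call a feasible intervention *stationary* if $a\neq0$, it exhausts the budget, and for some $\mu>0$,
$$(I-\phi g)y=\mu x,\qquad g=\Pi(\hat g+\phi S).\tag{2}$$
These are the Karush–Kuhn–Tucker conditions of (1), with multiplier $1/\mu$ on the budget. Indeed, with $M=(I-\phi g)^{-1}$, the gradients of $V$ in $a$ and $g$ are $2Mx\neq 0$ and $\phi(Mxx^T+xx^TM)$. Slater's condition holds, so every optimum is stationary; compare Theorem 1 of KLZZ.

To a stationary intervention with welfare $V$ we attach three numbers and a matrix:
$$\beta=1+\tfrac V2,\qquad s=\tfrac12x^Ty,\qquad m=\sqrt{\beta\left(\mu+\tfrac12\|y\|^2\right)},\qquad K=\phi g-S.$$

**Theorem 1.** *For either sign of $\phi$, any $\hat a$ and any cap, a stationary intervention is globally optimal if*
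$$\lambda_1(K)\le1-s-m.\tag{3}$$
*If the inequality is strict, it is the only optimum.*

The matrix $K$ is the initial network $\phi\hat g$, corrected by the shadow prices of the constraints on links. A planner who starts from $K$ and faces no such constraints has the same first-order conditions. Her problem is still non-convex, but under (3) her cost is bounded below by a convex function of one variable, and the bound is tight at the stationary point.

### 3.2 The optimal intervention under strategic complements

**Theorem 2.** *Let $\phi=1$ and $\hat a\ge0$. Suppose that $\hat g$ is connected or that $\hat a>0$.*

*(a) For any cap, a stationary intervention with $a\ge0$ and $S_{ij}<\bar w$ for all $i\ne j$ is globally optimal. It is the only optimum, apart from $(-a,g)$ when $\hat a=0$.*

*(b) Suppose there is no cap. For every $C\in(0,\bar C)$ there is exactly one stationary intervention with $a\ge0$, and it is globally optimal. It is continuous in $C$, and $V^*(C)\to\infty$ as $C\uparrow\bar C$. If $\hat a\ne0$, it satisfies*
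$$a-\hat a=\frac{m}{2\beta}(v^+-v^-),\qquad g_{ij}-\hat g_{ij}=\frac{m}{4\beta}\left(v_i^+v_j^+-v_i^-v_j^-\right)\quad(i\neq j),$$
*where*
$$v^\pm=\left[(1-s\mp m)I+\operatorname{diag}(x_iy_i)-\hat g\right]^{-1}\hat a .$$

*(c) Suppose there is no cap. A feasible intervention with welfare at least $(1-\varepsilon)V^*(C)$ can be computed in time polynomial in the input length, $\log(1/\varepsilon)$ and $\log(1/\eta)$. This part holds for every $\hat g$ and every $\hat a\geq0$.*

The reason is that $K$ has nonnegative off-diagonal entries, while the first-order conditions supply a positive vector $v$ with $Kv\le(1-s-m)v$. A Perron–Frobenius argument then gives (3).

The vectors $v^\pm$ are Katz–Bonacich centralities of the initial network, with endogenous, player-specific decay factors. Long walks count for more in $v^+$ than in $v^-$. Subsidies go to the players whose centrality gains most from this extra weight on long walks.

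The condition in (a) allows caps to bind. It requires only that the increment $S_{ij}$ which the planner would like to add to a link be smaller than the whole cap. In particular, it covers the interior solutions studied by KLZZ.

**Remark 1.** Under the hypotheses of Theorem 2, suppose that an optimum of the capped problem has no link at the cap. Then $C<\bar C$, and this optimum is the intervention in part (b), up to the sign of $a$ when $\hat a=0$.

### 3.3 The case of binding caps and strategic substitutes

When (3) fails, the planner can still come arbitrarily close to the optimum.

**Theorem 3.** *Suppose Assumption 1 holds and the problem has margin $\eta$. For either sign of $\phi$, and for all $\hat a$, $\hat g$, $C$ and $\varepsilon\in(0,1)$, a deterministic algorithm finds a feasible intervention with welfare at least $(1-\varepsilon)V^*(C)$. Its running time is $2^{(1/(\varepsilon\eta))^{O(1)}}$ times a fixed polynomial in the input length.*

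Here we treat the eigendecomposition of a symmetric matrix as a polynomial-time operation. The proof shows that a near-optimal planner needs only a bounded number of labels for the players. Each new link weight depends on the old weight and on the labels of the two endpoints. Welfare and cost are then nearly determined by a bounded number of sums over players, whose values can be enumerated.

The next result shows that the qualifications in Theorem 3 are needed.

**Theorem 4.** *Let $\phi=-1$ and $\hat a=0$. There is an absolute constant $c>0$ such that it is NP-hard to find a feasible intervention with welfare at least*

*(a) $(1-c/n)V^*(C)$, when Assumption 1 holds and the margin is $1/2$;*

*(b) $(1-c)V^*(C)$, when there is no cap and the margin is $1/2$;*

*(c) $2^{-n}V^*(C)$, when only Assumption 1 is imposed.*

Part (a) excludes a running time polynomial in $1/\varepsilon$, unless P = NP. Part (b) contrasts with Theorem 2(c): reversing the sign of $\phi$ turns a problem that can be solved to any precision into one with no approximation scheme. Part (c) shows that the approximation algorithms sought by KLZZ require some bound on the margin.

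## 4 Welfare and distributional effects

Let $p_i=\pi_i/\sum_j\pi_j$ be player $i$'s share of total payoffs, and let $H(p)=\sum_ip_i^2$ be the Herfindahl index. It is an increasing function of the coefficient of variation, and it respects the Lorenz order used by KLZZ. A *single intervention* changes $a$ only.

**Theorem 5.** *Let $\phi=1$ and $\hat a=0$, let $\hat g$ be connected, and suppose there is no cap.*

*(a) For $0<C<\bar C$,*
$$\frac{C}{V^*(C)}=\min_{p\ge0,\ \mathbf 1^Tp=1}\ \Big(1-\sum_{i,j}\hat g_{ij}\sqrt{p_ip_j}\Big)^2+C\,\big(H(p)-1\big).\tag{4}$$
*The objective is strictly convex, and its minimizer $p(C)$ is the vector of payoff shares at the optimum.*

*(b) If $\hat g$ is regular, $p(C)$ is uniform. Otherwise $H(p(C))$ is strictly decreasing in $C$ and is strictly below its value under the optimal single intervention.*

A utilitarian planner thus behaves as if she disliked inequality, with a weight equal to her budget. Players cannot be linked to themselves, so spending on links is most productive when activity is widely spread. For a regular network of weighted degree $d$, formula (4) gives
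$$V^*(C)=\frac{C}{(1-d)^2-C(1-1/n)}.$$

By Remark 1, Theorem 5 applies to the capped model whenever no optimal link is at the cap. In Example 2 of KLZZ, where joint intervention raises inequality, two links are at the cap. The theorem shows that a binding cap is necessary for such an example.

### 4.1 The welfare cost of equality

A planner may also care about distribution directly. Let $q=2\pi$ and $V=\sum_iq_i$, and consider vectors with $0<q_i<1+V/2$ for all $i$. This includes all positive payoff vectors in which no player receives more than half of the total. For $s\in\mathbb R$, define
$$\Phi(q,s)=2s^2+\sum_i\frac{\big[(1-s)q_i-\hat a_i\sqrt{q_i}-\sum_j\hat g_{ij}\sqrt{q_iq_j}\,\big]_+^2}{q_i\,(1+V/2-q_i)},$$
where $[t]_+=\max\{t,0\}$.

**Proposition 1.** *Let $\phi=1$, $\hat a\ge0$ and $C<\bar C$, with no cap, and let $q$ be as above. If a feasible intervention yields payoffs $q/2$, then $\min_s\Phi(q,s)\le C$. Conversely, if $\min_s\Phi(q,s)\le C$, some feasible intervention yields payoffs at least $q/2$. For fixed $s$ and $V$, the function $\Phi$ is convex in $q$.*

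On this range of payoffs, maximizing any increasing concave social welfare function therefore reduces to a family of convex programs indexed by two scalars, whatever the size of the network.

## 5 Concluding remarks

Under complements, increasing returns between subsidies and links do not by themselves create spurious nonnegative solutions, and marginal analysis identifies the best policy. Under substitutes, the planner must in effect divide the players into two groups. How well she can do so depends on the cap and on the stability margin.

One case remains open. For complements with a strongly binding cap, we have the test in Theorem 1 and, under Assumption 1, the scheme in Theorem 3. We do not know whether that case can be solved to arbitrary precision in polynomial time.

## Appendix: Proofs of the results in the text

For a stationary intervention, put
$$B=I-K,\qquad A=B-(s+m)I,\qquad z=\beta y/m,\qquad v=x+z.$$
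Condition (3) says that $A$ is positive semidefinite. We have $B-S=I-\phi g$, $Sx=sx+\frac V2y$ and $Sy=\frac12\|y\|^2x+sy$. The equilibrium condition and (2) therefore give
$$(A+mI)x=\hat a+mz,\qquad (A+mI)z=mx.\tag{5}$$
In particular $z\ne0$, and
$$Av=\hat a,\qquad (A+2mI)(x-z)=\hat a,\qquad (A+2mI)z=mv.\tag{6}$$

**Lemma 1.** *Suppose (3) holds. Let $S'$ be any symmetric matrix, and let $x',y'$ satisfy $(B-S')x'=\hat a+y'$ and $\|x'\|^2\ge V$. Then*
$$\|S'\|^2+\|y'\|^2\ge\|S\|^2+\|y\|^2 .$$
*Equality implies $\|x'\|^2=V$ and $A(x'-x)=0$.*

**Proof of Lemma 1.** *Step 1: reduction to a scalar.* Write $\|x'\|^2=V+\rho$, $e=x'/\|x'\|$ and $s'=\frac12e^TS'e$. In an orthonormal basis that starts with $e$, keeping only the first row and column of $S'$ gives
$$\|S'\|^2\ge2\|S'e\|^2-(e^TS'e)^2=2s'^2+2\|(S'-s'I)e\|^2 .$$
Since $(S'-s'I)x'+y'=(B-s'I)x'-\hat a$, the Cauchy–Schwarz inequality yields
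$$\|S'\|^2+\|y'\|^2\ge2s'^2+\frac{\|(B-s'I)x'-\hat a\|^2}{\beta+\rho/2}.\tag{7}$$

*Step 2: completing the square.* Put $t=s+m-s'$ and $z'=v-x'$. By (6), $(B-s'I)x'-\hat a=tx'-Az'$. For $t>0$, define
$$h(t)=V-v^TA(A+2tI)^{-1}v,\qquad z_t=t(A+2tI)^{-1}v .$$
Substituting $x'=v-z'$ in the cross term gives
$$\|tx'-Az'\|^2=t^2\big(h(t)+\rho\big)+(z'-z_t)^TA(A+2tI)(z'-z_t).\tag{8}$$
The last term is nonnegative. Let $L(t)=t^2[h(t)]_+$ for $t>0$, and $L(t)=0$ for $t\le0$. Because $h\le V<2\beta$, we have $(h+\rho)/(\beta+\rho/2)\ge h/\beta$, strictly if $\rho>0$. Hence, for either sign of $t$,
$$\|S'\|^2+\|y'\|^2\ge2s'^2+L(t)/\beta.\tag{9}$$

*Step 3: $L$ is convex.* By (6), $z_m=z$. Taking $x'=x$ and $t=m$ in (8), and using $mx-Az=mz$, gives $h(m)=\|z\|^2>0$. The function $h$ is nondecreasing, so it is positive exactly on an interval $(t_0,\infty)$ with $0\le t_0<m$. On that interval $L$ is increasing, and differentiation in an eigenbasis of $A$ gives
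$$L''(t)=2V-2v^TA^3(A+2tI)^{-3}v\ge2h(t)>0 .$$
Moreover, $L$ is continuous and vanishes for $t\le t_0$. Thus $L$ is convex on $\mathbb R$.

*Step 4: the tangent at $m$.* We have $L(m)=\beta^2\|y\|^2$. Also $m^2h'(m)=2z^TAz$, so (5) gives
$$L'(m)=2m\|z\|^2+2z^TAz=2m\,x^Tz=4\beta s .$$
Since $t-m=s-s'$, the right side of (9) is at least
$$2s'^2+\beta\|y\|^2+4s(s-s')=\beta\|y\|^2+2s^2+2(s-s')^2 .$$
Finally, $\beta\|y\|^2+2s^2=\|S\|^2+\|y\|^2$.

Equality forces $s'=s$, and so $t=m$. It then forces $\rho=0$ and the vanishing of the last term in (8), which means $A(x'-x)=0$. $\square$

**Proof of Theorem 1.** Let $g'\in\mathcal G$ and $(I-\phi g')x'=a'$, with $\|x'\|^2\ge V$. Put $y'=a'-\hat a$ and $S'=S+\phi(g'-g)$, so that $B-S'=I-\phi g'$. Since $g$ is the projection of $\hat g+\phi S$ onto a convex set, $\langle g-\hat g-\phi S,\,g'-g\rangle\ge0$. Therefore
$$\|g'-\hat g\|^2-\|g-\hat g\|^2\ge\|g'-g\|^2+2\langle\phi S,g'-g\rangle=\|S'\|^2-\|S\|^2 .$$
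By Lemma 1, $(a',g')$ costs at least $C$. It costs exactly $C$ only if $\|x'\|^2=V$ and $A(x'-x)=0$. This proves optimality.

Two distinct optima cannot both induce $x$, since their midpoint would induce $x$ at a cost below $C$. This proves uniqueness when $A$ is positive definite. $\square$

**Proof of Theorem 2(a).** The matrix $M=\sum_{k\geq0}g^k$ is nonnegative, so $x=Ma\ge0$ and $y=\mu Mx\ge0$. Hence $S\ge0$, $g\ge\hat g$ and $a\ge\hat a$. If $\hat g$ is connected, then $M>0$, and if $\hat a>0$, then $a>0$. In both cases $x>0$, so $v>0$.

For $i\ne j$ we have $K_{ij}=\min\{\hat g_{ij},\bar w-S_{ij}\}\ge0$, with strict inequality whenever $\hat g_{ij}>0$. From $Av=\hat a$ we obtain, for every vector $e$,
$$e^TAe=\sum_i\frac{\hat a_i}{v_i}e_i^2+\sum_{i<j}K_{ij}v_iv_j\Big(\frac{e_i}{v_i}-\frac{e_j}{v_j}\Big)^2.\tag{10}$$
Thus (3) holds, and it is strict if $\hat a\ne0$. If $\hat a=0$, the kernel of $A$ is spanned by $v$, and $v=2x$ by (6). The proof of Theorem 1 then shows that every optimum induces $x$ or $-x$, and so equals $(a,g)$ or $(-a,g)$. $\square$

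**Proof of Theorem 2(b).** An optimum exists by compactness. Replacing $y$ by $|y|$ leaves the cost unchanged and does not lower welfare, because $|M(\hat a+y)|\le M(\hat a+|y|)$. So some optimum has $a\ge0$, and it is stationary. Part (a) gives uniqueness, and the maximum theorem gives continuity.

With no cap, $K=\hat g-\operatorname{diag}(x_iy_i)$. Hence (6) says that $v^\pm=x\pm z$, and the formulas follow from $y=mz/\beta$.

Finally, let $\bar g$ attain $\bar C$, and take $C=t\bar C$ with $0<t<1$. The network $g=\hat g+t(\bar g-\hat g)$ satisfies $0<1-\lambda_1(g)\le(1-t)\sqrt{\bar C}$ and leaves a budget of $t(1-t)\bar C$. Spending it along a top eigenvector, with the appropriate sign, gives welfare at least $t/(1-t)$. $\square$

**Proof of Remark 1.** Replace $y$ by $|y|$ as above. The resulting optimum has $g=\hat g+\operatorname{off}(S)$, so $S_{ij}<\bar w$ for $i\neq j$ and Theorem 2(a) applies. It also satisfies (2) with the cap removed. The proof of Theorem 1 does not use a margin, so without the cap every intervention with higher welfare costs more than $C$. By Theorem 2(b), some such intervention costs less than $\bar C$. Hence $C<\bar C$, and the claim follows from uniqueness. $\square$

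The two algorithms use the following consequence of the resolvent identity. If $g,g'$ are symmetric and $\lambda_1(\phi g),\lambda_1(\phi g')\le1-\eta$, then
$$\Big|\sqrt{V(a,g)}-\sqrt{V(a',g')}\Big|\le\frac{\|a-a'\|}{\eta}+\frac{\|a\|\,\|g-g'\|_{\rm op}}{\eta^2}.\tag{11}$$
Put $R=\|\hat a\|+\sqrt C$, so that every feasible $a$ has $\|a\|\le R$. We also use two published results.

- **(Q)** A quadratic function can be minimized subject to a fixed number of quadratic inequalities, one of them strictly convex, in time polynomial in the input length and $\log(1/\delta)$. Here $\delta$ is the error allowed in the objective and in the constraints (Bienstock, 2016, building on Barvinok, 1993).
- **(E)** A convex function given by an approximate evaluation oracle can be minimized over a ball, to error $\delta$, in oracle time polynomial in the dimension, the encoding length of the ball and $\log(1/\delta)$ (Grötschel, Lovász and Schrijver, 1988, Theorem 4.3.13).

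**Proof of Theorem 2(c).** Spending the budget along a top eigenvector of $\hat g$ shows that $V^*(C)\ge C$, so it suffices to control additive errors. By (11), we may add a small positive number of polynomial bit length to each $\hat a_i$, solve the perturbed problem, and use the same $y$ and $g$. So assume $\hat a>0$.

The function $V^*$ is continuous. It is strictly increasing because optima exhaust the budget. By (b), it maps $(0,\bar C)$ onto $(V_0,\infty)$, where $V_0=V(\hat a,\hat g)$. Let $c(V)$ be its inverse. Fix $V>V_0$, let $(a,g)$ be the optimum at budget $c(V)$, and put $d_i^*=x_iy_i$.

*Step 1: a concave dual.* For $d\in\mathbb R^n$, define
$$\Psi(d)=\min\Big\{\|\Delta\|^2+\|y'\|^2+2\sum_id_i\Delta_{ii}:\ \Delta=\Delta^T,\ (I-\hat g-\Delta)x'=\hat a+y',\ \|x'\|^2=V\Big\}.$$
As a minimum of affine functions of $d$, it is concave. Put $B_d=I-\hat g+\operatorname{diag}(d)$ and $S'=\Delta+\operatorname{diag}(d)$. The objective becomes $\|S'\|^2+\|y'\|^2-\|d\|^2$, and the equilibrium constraint becomes $(B_d-S')x'=\hat a+y'$. Since $B_{d^*}=B$, Lemma 1 gives $\Psi(d^*)=c(V)$.

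For any $e\in\mathbb R^n$, the choice $\Delta=g-\hat g+\operatorname{diag}(e)$, $x'=x$, $y'_i=y_i-e_ix_i$ shows that
$$\Psi(d)\le c(V)+(1+V)\|e\|^2+2(d-d^*)^Te.$$
Minimizing over $e$ gives
$$\Psi(d)\le c(V)-\frac{\|d-d^*\|^2}{1+V}.\tag{12}$$

*Step 2: solving the dual.* Fix $x'$ on the sphere and let $r=B_dx'-\hat a$. By least squares, the minimum of $\|S'\|^2+\|y'\|^2$ subject to $S'x'+y'=r$ is
$$r^T\big(\beta I+\tfrac12x'x'^T\big)^{-1}r=\frac1\beta\Big(\|r\|^2-\frac{(r^Tx')^2}{2+2V}\Big).$$
Introduce $r^Tx'$ as an extra variable. Evaluating $\Psi(d)$ is then a quadratic program with two quadratic equations, to which we add a redundant ball constraint. So (Q) provides an evaluation oracle.

Adding one unit to a single link makes $\lambda_1\geq1$, so $\bar C\le2$ and $\|d^*\|\le\|x\|\|y\|\le\sqrt{2V}$. By (E) and (12), we can compute $c(V)$ and $d^*$ to any precision.

*Step 3: recovering the policy.* We now know $B=B_{d^*}$ and $s=\frac12\sum_id_i^*$ to any precision. By (5), $\|z\|\le\|x\|$, so $v_i\le2\sqrt V$. By (10), all eigenvalues of $A$ are at least $\alpha=\min_i\hat a_i/(2\sqrt V)$. On the sphere $\|x'\|^2=V$, identity (8) with $t=m$ gives
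$$\|(B-sI)x'-\hat a\|^2\ge L(m)+\alpha^2\|x'-x\|^2,$$
with equality at $x$. Minimizing the left side by (Q) therefore yields $x$ to any precision. Then $y=((B-sI)x-\hat a)/\beta$ and $g=\hat g+\operatorname{off}(S)$.

*Step 4: matching the budget.* For a small $\delta\in(0,C)$, bisection on $[V_0,R^2/\eta^2]$ finds $V_-\le V_+\le V_-+\delta$ with $c(V_-)\le C$ and $c(V_+)\ge C-\delta$, where $c(V_0)=0$. Thus $V_-\ge V^*(C-\delta)-\delta$.

Moving the optimum a distance at most $\sqrt\delta$ toward $(\hat a,\hat g)$ lowers its cost to $C-\delta$. By (11), $V_-\ge(1-\varepsilon/2)V^*(C)$ for a $\delta$ of polynomial bit length. Compute the policy for $V_-$, project its network onto $\mathcal G$, and shrink it toward $(\hat a,\hat g)$ if it exceeds the budget. By (11), polynomially many bits of precision suffice. $\square$

**Proof of Theorem 3.** Let $F=\sqrt V/R$, with maximum $F^*$, and put $\delta=\varepsilon\eta^2/300$. Link weights are at most $3/n$, so $\|g-\hat g\|\le3$ and $\|I-\phi\hat g\|_{\rm op}\le4$. Keeping $\hat g$ and choosing $a$ of norm $R$ gives $F^*\ge1/4$.

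*Step 1: few labels suffice.* Let $(a^\circ,g^\circ)$ maximize $F-\delta\|g-\hat g\|^2$ over feasible interventions. Then $F(a^\circ,g^\circ)\ge F^*-9\delta>0$. The gradient of $F$ in $g$ is $\phi$ times the symmetrized outer product of $x/R$ and $Mx/\|x\|$, and both vectors have norm at most $1/\eta$. The first-order condition reads $g^\circ=\Pi(\hat g+\nabla_gF/(2\delta+2\nu))$ for some $\nu\ge0$. Hence
$$g^\circ=\Pi\big(\hat g+(\xi\zeta^T+\zeta\xi^T)/n\big),\qquad\|\xi\|^2,\|\zeta\|^2\le \frac{n}{4\delta\eta^2}\le\frac n{\delta^2}.\tag{13}$$

A *label* is a pair of multiples of $\delta^3$ in $[-\delta^{-2},\delta^{-2}]$. There are $k=O(\delta^{-10})$ labels. For a labeling $\ell$ of the players, let $g(\ell)$ be the network in (13) with $(\xi_i,\zeta_i)$ replaced by $\ell_i$.

At most $2\delta^2n$ players have a coordinate outside $[-\delta^{-2},\delta^{-2}]$. Label them arbitrarily, and round the coordinates of the others toward zero. Call this labeling $\ell^\circ$. Weights between rounded players change by at most $4\delta/n$. The remaining entries, at most $4\delta^2n^2$ in number, change by at most $3/n$. So $\|g(\ell^\circ)-g^\circ\|\le8\delta$.

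*Step 2: few statistics suffice.* Define symmetric matrices $X$ and $Y$ indexed by pairs (player, label). The entry of $X$ is the weight that the two players' link receives under the two labels, and is zero if the players coincide. The corresponding entry of $Y$ is $n$ times the squared change in that weight. Write $X[\ell]$ and $Y[\ell]$ for the principal submatrices selected by $\ell$, and let $e=\mathbf 1/\sqrt n$. Then
$$g(\ell)=X[\ell],\qquad\|g(\ell)-\hat g\|^2=e^TY[\ell]e.$$

All entries of $X$ and $Y$ lie in $[0,9/n]$, so their Frobenius norms are at most $9k$. Each therefore has at most $81k^2/\delta^4$ eigenvalues of modulus at least $\delta^2$. By the eigenvalue equation, the corresponding unit eigenvectors have entries of modulus at most $9\delta^{-2}\sqrt{k/n}$.

Let $W(\ell)$ be the $n\times r$ matrix whose columns are these eigenvectors, restricted to the indices selected by $\ell$, together with $e$ and $\hat a/R$. Here $r=\delta^{-O(1)}$, and every column has norm at most one. There are diagonal matrices $\Lambda,\Lambda'$, independent of $\ell$ and with entries bounded by $9k$, such that
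$$\|X[\ell]-W(\ell)\Lambda W(\ell)^T\|_{\rm op}\le\delta^2,\qquad\|Y[\ell]-W(\ell)\Lambda'W(\ell)^T\|_{\rm op}\le\delta^2.\tag{14}$$
Put $\Gamma(\ell)=W(\ell)^TW(\ell)$ and $\tau=(\delta^2/(18kr))^2$. Call $\ell$ *good* if $\Gamma(\ell)$ and $\Gamma(\ell^\circ)$ differ by at most $\tau$ in every entry.

*Step 3: a good labeling gives a good policy.* Let $\ell$ be good, and suppose that $n\ge r$ or $\ell=\ell^\circ$. Positive semidefinite matrices satisfy $\|\Gamma^{1/2}-\Gamma'^{1/2}\|_{\rm op}\le\|\Gamma-\Gamma'\|_{\rm op}^{1/2}$ (Bhatia, 1997, Theorem X.1.1). By polar decomposition, there is an orthogonal matrix $U$ with
$$\|W(\ell)-UW(\ell^\circ)\|_{\rm op}\le\sqrt{r\tau}.$$
The last column gives $\|\hat a-U\hat a\|\le\delta^2R$. Since $\|W\|_{\rm op}\le\sqrt r$, (14) gives
$$\|g(\ell)-Ug(\ell^\circ)U^T\|_{\rm op}\le2\delta^2+18kr\sqrt\tau=3\delta^2 .$$
The vector $W(\ell)^Te$ is a column of $\Gamma(\ell)$. So (14) also shows that the costs of $g(\ell)$ and $g(\ell^\circ)$ differ by at most $2\delta^2+18kr\tau\le3\delta^2$. Hence $\|g(\ell)-\hat g\|\le\|g^\circ-\hat g\|+10\delta$.

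Obtain $g'(\ell)$ by moving $g(\ell)$ a distance $10\delta$ toward $\hat g$, stopping at $\hat g$ if it is reached. This network costs no more than $g^\circ$. It is therefore feasible together with $a'=\hat a+U(a^\circ-\hat a)$. Moreover,
$$\|g'(\ell)-Ug^\circ U^T\|_{\rm op}\le19\delta,\qquad\|a'-Ua^\circ\|\le\delta^2R .$$
Since $V(Ua^\circ,Ug^\circ U^T)=V(a^\circ,g^\circ)$, inequality (11) gives
$$F(a',g'(\ell))\ge F^*-29\delta/\eta^2\ge(1-0.4\varepsilon)F^* .$$

*Step 4: finding a good labeling.* We have $\Gamma(\ell)=\sum_iw_{i\ell_i}w_{i\ell_i}^T$, where $w_{i\alpha}$ is the row of $W$ belonging to player $i$ with label $\alpha$. For each point $\Gamma_0$ of a grid of mesh $\tau/4$ in $[-1,1]^{r\times r}$, consider the linear system
$$\theta_{i\alpha}\ge0,\qquad\sum_\alpha\theta_{i\alpha}=1,\qquad\Big|\sum_{i,\alpha}\theta_{i\alpha}w_{i\alpha}w_{i\alpha}^T-\Gamma_0\Big|\le\frac\tau4\ \text{ entrywise}.$$
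It is feasible for a grid point within $\tau/4$ of $\Gamma(\ell^\circ)$. Whenever it is feasible, compute a vertex. A vertex has at most $n+r^2$ nonzero variables, so at most $r^2$ players have fractional labels.

Assign these players arbitrary labels. This changes each entry of the sum by at most $18r^2\delta^{-2}\sqrt{k/n}$, because entries involving only the last two columns of $W$ do not depend on labels. The change is at most $\tau/2$ once $n\ge n_0$, for some $n_0=\delta^{-O(1)}$ with $n_0\ge r$. The resulting list then contains a good labeling. If $n<n_0$, list all $k^n$ labelings, including $\ell^\circ$.

In both cases the list has size $2^{\delta^{-O(1)}}$. For each listed $\ell$ such that $g'(\ell)$ is affordable, optimize $a$ with the remaining budget, using (Q) and scaling $a-\hat a$ back into the budget if necessary. Return the best intervention found. Step 3 guarantees welfare $(1-0.8\varepsilon)V^*(C)$, which leaves room for the numerical error. $\square$

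The proofs of Theorems 4 and 5 share a lemma. For a unit vector $u$, put
$$P_u=\operatorname{off}(uu^T),\quad b_u=1-\phi u^T\hat gu,\quad T(u)=b_u^2-C\|P_u\|^2,\quad g_u=\hat g+\phi\frac C{b_u}P_u .$$
Note that $b_u>0$ and $\|P_u\|^2=1-\sum_iu_i^4$.

**Lemma 2.** *Let $\hat a=0$ and $T(u)>0$.*

*(i) If $g_u\in\mathcal G$, then $V^*(C)\ge C/T(u)$.*

*(ii) If $(a,g)$ is feasible, $a\ne0$, and $u$ is a top eigenvector of $\phi g$, then*
$$\sqrt{C/V(a,g)}\ge\sqrt{T(u)}+\frac{b_u}{2C}\|g-g_u\|^2 .$$

**Proof of Lemma 2.** (i) The network $g_u$ leaves a budget of $CT(u)/b_u^2$, and $0<1-\lambda_1(\phi g_u)\le1-\phi u^Tg_uu=T(u)/b_u$. Spend the remaining budget along a top eigenvector.

(ii) Define $\theta\in(0,1]$ by $\theta^2C=C-\|g-\hat g\|^2$. Expanding $\|g-g_u\|^2$ gives
$$1-\phi u^Tgu=\frac{b_u}{2C}\|g-g_u\|^2+\frac{b_u\theta^2}2+\frac{T(u)}{2b_u}\ge\frac{b_u}{2C}\|g-g_u\|^2+\theta\sqrt{T(u)}.$$
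Combine this with $\sqrt{V(a,g)}\le\theta\sqrt C/(1-\phi u^Tgu)$. $\square$

**Proof of Theorem 4.** Let $Q$ be the adjacency matrix of two disjoint copies of a cubic graph, with $n$ vertices in total. Put $\omega(u)=-u^TQu$. A sign vector $\sigma$ cuts $n(3+\omega(\sigma/\sqrt n))/4$ edges. Using opposite signs on the two copies gives a maximum cut $\sigma^*$ with $\mathbf 1^T\sigma^*=0$. Let $u^*=\sigma^*/\sqrt n$ and $\omega^*=\omega(u^*)\in[0,3]$.

Maximum cut in cubic graphs is NP-hard to approximate within some constant factor (Alimonti and Kann, 2000). So, for some constant $\theta\in(0,1)$, it is NP-hard to find $\sigma$ with $\omega(\sigma/\sqrt n)\ge\omega^*-\theta$. We may assume that $n$ is large.

*Parts (a) and (b).* Take
$$C=\frac1{16},\qquad\rho=\frac{C}{1-3\delta-1/n},\qquad\hat g=\frac\rho n(J-I)+\delta Q .$$
For (a), let $\delta=1/(2n)$ and $\bar w=1/n$, so that Assumption 1 holds. For (b), let $\delta$ be a small constant, with no cap. In both cases $\gamma=\delta+1/n$ is small and $\rho\le1/8$.

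Every affordable $g$ has $\lambda_1(-g)\le\rho/n+3\delta+1/4\le1/2$. For every unit vector $u$,
$$b_u=1-\frac\rho n+\frac\rho n(\mathbf 1^Tu)^2-\delta\omega(u)\ge1-3\delta-\frac1n\ge\frac12,$$
so $T(u)\ge3/16$. Since $C/b_{u^*}\le\rho$, the entries of $g_{u^*}$ lie in $[0,2\rho/n+\delta]$. Thus $g_{u^*}\in\mathcal G$ and $C/V^*(C)\le T(u^*)\le1$.

Let $\varepsilon=\theta\delta/4$. Suppose that $(a,g)$ is feasible with welfare at least $(1-\varepsilon)V^*(C)$, and let $u$ be a top unit eigenvector of $-g$. Squaring Lemma 2(ii) gives $T(u)+\|g-g_u\|^2\le T(u^*)+2\varepsilon$. That is,
$$\big(b_u^2-b_{u^*}^2\big)+C\Big(\sum_iu_i^4-\frac1n\Big)+\|g-g_u\|^2\le2\varepsilon.\tag{15}$$
The last two terms on the left are nonnegative. Therefore $\delta(\omega^*-\omega(u))\le b_u-b_{u^*}\le2\varepsilon$, and so $\omega(u)\ge\omega^*-\theta/2$.

It also follows that $b_u$ and $b_{u^*}$ are $1+O(\gamma)$. By (15), $\sum_iu_i^4$ and $\|g-g_u\|^2$ are then $O(\gamma)$. Consequently
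$$\|g-C(J/n-uu^T)\|_{\rm op}=O(\gamma^{1/2}).$$

Let $u_+,u_-\geq0$ be the positive and negative parts of $u$, and let $\sigma$ be its sign vector, with ties broken arbitrarily. Since $g\ge0$, we have $u_\pm^Tgu_\pm\ge0$. This gives $\|u_\pm\|^2\le\mathbf 1^Tu_\pm/\sqrt n+O(\gamma^{1/4})$. Adding the two inequalities yields $\sigma^Tu/\sqrt n\ge1-O(\gamma^{1/4})$, so $\|u-\sigma/\sqrt n\|=O(\gamma^{1/8})$.

Since $\|Q\|_{\rm op}=3$, we obtain $\omega(\sigma/\sqrt n)\ge\omega^*-\theta$ once $\gamma$ is below an absolute constant. This proves (a) and (b).

*Part (c).* It is NP-hard to decide whether $Q$ has a cut with at least $k$ edges, where $1\le k\le3n/2$. Put
$$N=\frac{n^2}2+3n-4k,\qquad\bar w=\frac{2(1-2^{-n})}n,\qquad\hat g=\bar wQ,\qquad C=\bar w^2(N+1).$$
Assumption 1 holds, and $N+4\le n^2$. Let $Z_\sigma=(J-\sigma\sigma^T)/2$. If $\sigma$ is balanced and cuts $j$ edges, then $\|Z_\sigma-Q\|^2=N+4(k-j)$.

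If a cut with at least $k$ edges exists, the network $\bar wZ_{\sigma^*}$ leaves a budget of at least $\bar w^2$, and $\lambda_1(-\bar wZ_{\sigma^*})=1-2^{-n}$. Hence $V^*(C)\ge4^n\bar w^2$.

Suppose no such cut exists. Then every affordable $g=\bar wX$ and every balanced $\sigma$ satisfy
$$\|X-Z_\sigma\|\ge\sqrt{N+4}-\sqrt{N+1}\ge1/n.\tag{16}$$
We claim that $\lambda_1(-X)<n/2-\zeta$, where $\zeta=1/(5n^2)$. Otherwise some unit vector $u$, with sign vector $\sigma$, satisfies
$$\frac n2-\zeta\le-u^TXu=2(\mathbf 1^Tu_+)(\mathbf 1^Tu_-)-\sum_{i,j}|(X-Z_\sigma)_{ij}|\,|u_iu_j| .$$
The first term on the right is at most $\sqrt{n_+n_-}$, where $n_\pm$ count the signs in $\sigma$. If $\sigma$ were unbalanced, this would be at most $n/2-1/n$. So $\sigma$ is balanced.

The same term is at most $(\sigma^Tu)^2/2$. Hence $\|u-\sigma/\sqrt n\|^2\le4\zeta/n\le1/(4n)$, and $|u_i|\ge1/(2\sqrt n)$ for all $i$. It follows that $\sum_{i,j}|(X-Z_\sigma)_{ij}|\le4n\zeta<1/n$, contradicting (16).

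Thus $1-\lambda_1(-g)\ge2\zeta/n$ for every affordable $g$, and $V^*(C)\le7n^8\bar w^2$. For large $n$, an intervention within a factor $2^n$ of the optimum distinguishes the two cases. $\square$

**Proof of Theorem 5.** (a) Let $u\ge0$ be a unit vector. If $P_u\ne0$, the network $\hat g+\sqrt CP_u/\|P_u\|$ is affordable, so $b_u>\sqrt C\|P_u\|$. Thus $T(u)>0$ in all cases, and clearly $g_u\in\mathcal G$.

The optimal network satisfies $g\ge\hat g$, so its top eigenvalue is simple and has a positive unit eigenvector. By Lemma 2, $C/V^*(C)=\min_{u\ge0}T(u)$, and this eigenvector attains the minimum. The optimal $a$, and hence $x$, is proportional to it. Substituting $p_i=u_i^2$ gives (4).

Each function $\sqrt{p_ip_j}$ is concave, so $b(p)=1-\sum_{i,j}\hat g_{ij}\sqrt{p_ip_j}$ is convex and positive. Hence $b^2+CH$ is strictly convex.

(b) Under the optimal single intervention, the shares $p(0)$ are the squared entries of the unit Perron vector of $\hat g$. They minimize $b^2$. If $\hat g$ is regular, the uniform vector minimizes both $b^2$ and $H$.

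In general, let $0\le C_1<C_2<\bar C$. Adding the two optimality inequalities gives $H(p(C_2))\le H(p(C_1))$. If equality holds, the positive vector $p(C_1)$ minimizes both objectives. The two first-order conditions then show that $\nabla H$ and $\nabla b$ are both proportional to $\mathbf 1$ at this point. The first fact makes $p(C_1)$ uniform, and the second then makes $\hat g$ regular. $\square$

**Proof of Proposition 1.** Put $x_i=\sqrt{q_i}$, $r=(I-\hat g)x-\hat a$ and $\beta_i=1+V/2-q_i>0$. Then
$$\Phi(q,s)=2s^2+\sum_i[r_i-sx_i]_+^2/\beta_i.$$
Let $s$ minimize this expression, with value $\Phi^*$, and set $y_i=[r_i-sx_i]_+/\beta_i$. The first-order condition is $s=x^Ty/2$. With $\Delta=\frac12\operatorname{off}(xy^T+yx^T)\ge0$, direct calculation gives
$$(\Delta x+y)_i=sx_i+\beta_iy_i\ge r_i,\qquad\|\Delta\|^2+\|y\|^2=2s^2+\sum_i\beta_iy_i^2=\Phi^*=y^Tr .$$
If $\Phi^*\le C$, the intervention $(a,g)=(\hat a+y,\hat g+\Delta)$ is feasible and $(I-g)x\le a$. Since $(I-g)^{-1}\ge0$, its equilibrium is at least $x$.

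Conversely, suppose a feasible intervention $(\hat a+y',\hat g+\Delta')$ yields payoffs $q/2$. Taking absolute values in its equilibrium equation gives $r\le|y'|+|\Delta'|x$. By the Cauchy–Schwarz inequality,
$$\Phi^*=y^Tr\le y^T|y'|+\langle\Delta,|\Delta'|\rangle\le\sqrt{\Phi^*C},$$
so $\Phi^*\le C$.

Finally, fix $s$ and $V$. Each summand of $\Phi$ has the form $f(q)^2/k(q)$, with $f\ge0$ convex and $k>0$ concave. The map $(f,k)\mapsto f^2/k$ is convex, nondecreasing in $f\geq0$ and nonincreasing in $k$. So each summand is convex. $\square$
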